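# Constraints on the non-BPS gap of Calabi-Yau threefold CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Modular invariance bounds the weight of the lightest non-BPS primary of a Calabi-Yau threefold CFT. We determine the optimal bound at large total Hodge number $h^{\rm tot}$. It is $\frac12+\pi^2/(2\ln^2h^{\rm tot})$, up to corrections of relative order $\ln\ln h^{\rm tot}/\ln h^{\rm tot}$ in the second term, and it needs no assumption about enhanced symmetry. We also show that the bound $0.6$, previously reported for all Hodge numbers, does not follow from modular invariance: an explicit $c=9$ theory has gap $1$ and solves all the constraints that were used. In its place we prove the bound $1.82$.

## 1 Introduction

A unitary two dimensional CFT cannot have an arbitrarily large gap, because its torus partition function is modular invariant. Hellerman [1] made this quantitative by acting on the modular equation with linear functionals. Later work on the Virasoro problem brought in spin [2] and analytic functionals [3].

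For a sigma model on a Calabi-Yau threefold the question is how much the topology knows about the non-BPS spectrum. Let $\Delta_1$ be the lowest total weight of a non-BPS primary, and let $h^{\rm tot}=h^{1,1}+h^{2,1}$. Keller and Ooguri [4] showed that $\Delta_1<0.656$ when $h^{\rm tot}>492$. Friedan and Keller [5] reduced the problem to a $2\times2$ matrix equation. Assuming no enhanced symmetry, they proved

$$
\Delta_1\le\frac12+(1+o(1))\,\frac{\ln\ln h^{\rm tot}}{2\ln h^{\rm tot}}\qquad(h^{\rm tot}\to\infty).\tag{1.1}
$$

From a numerical computation they also reported $\Delta_1<0.6$ for every $h^{\rm tot}$; see the review [6]. Related work treats heat traces [7] and four-point functions [8]. We know of no later improvement of these gap bounds.

Let $\Delta_B(h^{\rm tot})$ be the supremum of $\Delta_1$ over all modular invariant spectra with nonnegative real multiplicities and quantized spins. This is the best bound that any linear functional could give. We prove three results.

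First, we determine $\Delta_B$ at large Hodge numbers. With $L=\ln h^{\rm tot}$, for all sufficiently large $h^{\rm tot}$,

$$
\boxed{\ \frac12+\frac{\pi^2}{2(L+5\ln L)^2}\ \le\ \Delta_B(h^{\rm tot})\ \le\ \frac12+\frac{\pi^2}{2(L-4\ln L)^2}\ .\ }\tag{1.2}
$$

The upper bound improves the correction term of (1.1) from $\ln L/L$ to $1/L^2$. It allows enhanced symmetry, and the light primary it produces is a neutral scalar. The lower bound shows that both the rate and the constant are optimal.

Second, the value $0.6$ is not correct as a modular bootstrap bound. We give a lattice SCFT with $h^{\rm tot}=12$ and $\Delta_1=1$ whose partition function satisfies every constraint imposed in [5]. As an independent check we solve those constraints explicitly at $h^{\rm tot}=0$ with gap $3/4$. The analytic result (1.1) is not affected.

Third, we prove a bound that does hold for all Hodge numbers, with or without enhanced symmetry. Together with the example it gives

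$$
1\le\sup_{h^{\rm tot}}\Delta_B(h^{\rm tot})\le1.82\,.\tag{1.3}
$$

The upper bound in (1.2) uses an extremal function of Logan [9]. It is an analogue of the bounds on the first eigenvalue of large hyperbolic surfaces [10]. The lower bound uses Poincaré series [11]. Their spectral densities are known to be negative in places [12], also for $N=2$, $c=9$ [13]. We borrow the idea of curing this with spinning states from [14], and the idea of clearing a low energy band by solving a linear equation from [15]. The lattice model is a relative of the Gepner model $1^9$ [16], written with ternary codes as in [17].

Our results have some limitations. Optimality in (1.2) refers to real multiplicities, as in [5], and we do not compute how large $h^{\rm tot}$ must be. The lattice model has extra currents, so it refutes the derivation of $0.6$, but is not itself a theory without enhanced symmetry. We do not close the interval (1.3).

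## 2 General setup

### 2.1 The partition function

We work in the NS sector of the extended $N=2$ algebra at $c=9$, whose characters were found in [18]. We use the form given in [5], section 4.3. There is the vacuum $\chi^0$, there are two BPS representations $\chi^{\pm1}$ of weight $\frac12$, and there are massive representations ${\rm ch}^Q_h$ with $Q=0,1$ and $h>Q/2$. Define a momentum $P$ by

$$
P^2=h-\tfrac14(1+Q)\,.
$$

It is real, except for $Q=0$ and $h<\frac14$, where $P\in i(0,\frac12)$. With $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$, put

$$
\vartheta=\sum_{m\in\mathbb Z}q^{m^2/2}y^m,\qquad k_Q=\frac{\vartheta}{\eta^3}\sum_{m\in\mathbb Z+Q/2}q^{m^2}y^{2m}.
$$

Then

$$
{\rm ch}^Q_h=q^{P^2}k_Q,\qquad\chi^0=q^{-1/4}k_0-k_1,\qquad\chi^{\pm1}=\tfrac12(k_1\pm f_3^-)\,.\tag{2.1}
$$

The function $f_3^-$ does not mix with the $k_Q$ under $S$. Let $M_{Q\bar Q}$ be $({\rm Im}\,\tau)^{1/2}$ times the coefficient of $k_Q\bar k_{\bar Q}$ in the partition function. Modular invariance gives

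$$
M(-1/\tau)=\mathbf S\,M(\tau)\,\mathbf S,\qquad\mathbf S=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.\tag{2.2}
$$

Spins obey $h-\bar h\in\mathbb Z+\frac12(Q-\bar Q)$. A monomial $q^{P^2}\bar q^{\bar P^2}$ in $M_{Q\bar Q}$ therefore has

$$
j:=P^2-\bar P^2\in\mathbb Z+\tfrac14(Q-\bar Q),\qquad E:=P^2+\bar P^2=\Delta-\tfrac12-\tfrac14(Q+\bar Q)\,.\tag{2.3}
$$

The first condition says that $M(\tau+1)=\mathbf TM(\tau)\mathbf T^\dagger$ with $\mathbf T={\rm diag}(1,i)$. A matrix with both transformation laws will be called *covariant*.

An *admissible spectrum* is a nonnegative measure $n$ on pairs $(R,\bar R)$ of representations, with the following properties.

- The pair $\chi^0\bar\chi^0$ has multiplicity $1$. The four pairs $\chi^{\pm1}\bar\chi^{\pm1}$ have total multiplicity $2h^{\rm tot}$. The pairs $\chi^0\bar\chi^{\pm1}$ and their mirrors are absent.
- Spins are quantized as above, and $\sum n\,e^{-t\Delta}$ converges for all $t>0$.
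- Equation (2.2) holds.

Sums over the spectrum mean integrals against $n$. The vacuum and the $\frac12$BPS pairs contribute

$$
M_0=({\rm Im}\,\tau)^{1/2}\begin{pmatrix}|q|^{-1/2}&-q^{-1/4}\\-\bar q^{-1/4}&1+\frac12h^{\rm tot}\end{pmatrix}.\tag{2.4}
$$

We call all other pairs non-BPS, including $\frac14$BPS pairs and extra currents. The gap $\Delta_1$ is the infimum of their total weights $\Delta=h+\bar h$.

In [5] the absence of enhanced symmetry is used in just one way. It makes $M-M_0$ a nonnegative combination of massive monomials, where the unitarity bounds ${\rm ch}^0_0=\chi^0+\chi^1+\chi^{-1}$ and ${\rm ch}^1_{1/2}=\chi^1+\chi^{-1}$ are allowed. When this holds we say that the spectrum lies in the *Friedan-Keller cone*.

### 2.2 Linear functionals

Let $\phi=(\phi_0,\phi_1)$ be a pair of even functions of $P$. Following (2.1), we evaluate it on representations by

$$
\phi[{\rm ch}^Q_h]=\phi_Q(P),\qquad\phi[\chi^0]=\phi_0(i/2)-\phi_1(0),\qquad\phi[\chi^{\pm1}]=\tfrac12\phi_1(0)\,.
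$$

Define the involutions

$$
\hat f(P)=\sqrt2\int_{\mathbb R}dP'\cos(4\pi PP')f(P'),\qquad\tilde\phi_Q=\sum_{Q'}\mathbf S_{QQ'}\hat\phi_{Q'}\,.
$$

The transform of $e^{-2\pi\beta P^2}$ is $\beta^{-1/2}e^{-2\pi P^2/\beta}$. Both sides of (2.2) are analytic in $\tau$ and $\bar\tau$ separately, so (2.2) says that

$$
\sum n\,\phi[R]\,\psi[\bar R]=\sum n\,\tilde\phi[R]\,\tilde\psi[\bar R]\tag{2.5}
$$

for all Gaussians with ${\rm Re}\,\beta>0$.

Equation (2.5) extends to functions $e^{-2\pi P^2}\sum_ke_kP^{2k}$, where the series is entire of exponential type in $P$. Indeed such a function equals

$$
\oint_{|w|=1/2}\frac{dw}{2\pi iw}\Big(\sum_k\frac{k!\,e_k}{(-2\pi w)^k}\Big)e^{-2\pi(1+w)P^2},
$$

and all sums converge uniformly on the contour.

For the next two sections we also need the restriction to $\tau=i\beta$. Let $\mu_0,\mu_1,\mu_2$ be the measures in $E$ that describe $M_{00}$, $M_{01}+M_{10}$ and $M_{11}$. Then $S$ acts by

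$$
(\mu_0,\mu_1,\mu_2)\mapsto\Big(\tfrac12H(\mu_0+\mu_1+\mu_2),\ H(\mu_0-\mu_2),\ \tfrac12H(\mu_0-\mu_1+\mu_2)\Big).\tag{2.6}
$$

Here $H\mu$ has density $2\pi\int J_0(4\pi\sqrt{EE'})\,d\mu(E')$.

## 3 Spectra with large gap

### 3.1 A lattice model

Take nine bosons on each side, with momenta $v/\sqrt3$, $v\in\mathbb Z^9$. The fields $J=\frac i{\sqrt3}\sum_a\partial\varphi_a$ and $G^\pm\propto\sum_ae^{\pm i\sqrt3\varphi_a}$ generate an $N=2$ algebra with $c=9$. The charge is $Q=\frac13\sum_av_a$. The spectral flow generator has $v=\mathbf 1=(1,\dots,1)$.

Label the nine coordinates by the points of the plane $\mathbb F_3^2$, and let $\xi_1,\xi_2\in\mathbb F_3^9$ be the two coordinate functions. The vectors $\mathbf 1,\xi_1,\xi_2$ are null and mutually orthogonal mod $3$. Hence

$$
\Phi(x)=x+l_x,\qquad l_x=(x\cdot\xi_1)\,\xi_2-(x\cdot\xi_2)\,\xi_1\tag{3.1}
$$

is an isometry of $V=\mathbf 1^\perp$ that fixes $\mathbf 1$. Its inverse is $x\mapsto x-l_x$.

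The code $\{(x,\Phi(x)+b\mathbf 1):x\in V,\ b\in\mathbb F_3\}$ has dimension $9$ and is null for the form $x\cdot x-\bar x\cdot\bar x$. The momenta $(v,\bar v)/\sqrt3$ that reduce to it thus form an odd self-dual lattice of signature $(9,9)$. This lattice defines a unitary CFT with integer charges, containing the extended algebra on both sides. The spin condition holds because $v_a^2\equiv v_a$ mod $2$. The NS Hilbert space is

$$
\bigoplus_{x\in V/\mathbf 1}\mathcal M_x\otimes\overline{\mathcal M}_{\Phi(x)}\,,
$$

where $\mathcal M_x$ contains the momenta with $v\equiv x$ modulo $3$ and $\mathbf 1$.

The *type* of $x$ records how often it takes each value in $\mathbb F_3$. For $x\in V$ the three numbers are congruent mod $3$. The lowest weight in $\mathcal M_x$ is $w/6$, where $w$ is the smallest Hamming weight in the coset:

| type | 9,0,0 | 7,1,1 | 6,3,0 | 5,2,2 | 4,4,1 | 3,3,3 |
|---|---|---|---|---|---|---|
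| $w$ | 0 | 2 | 3 | 4 | 5 | 6 |

All weights in $\mathcal M_x$ lie in $w/6+\frac12\mathbb Z_{\geq0}$. The map $\Phi$ is a bijection and preserves $w$ mod $3$. So the only possible sectors with $w+\bar w\le6$ have $(w,\bar w)=(0,0)$, $(2,2)$ or $(3,3)$.

Suppose $w=2$, so that $x=\delta_p-\delta_{p'}$ for two points $p\neq p'$. Then $l_x$ is a nonzero linear function with $l_x(p)=l_x(p')$. It takes each value three times. Adding $x$ moves $p$ and $p'$ to the two other levels, so $\Phi(x)$ has type $4,4,1$. The case $(2,2)$ never occurs.

Suppose $w=3$, so that $x$ is $\pm$ the indicator function of three points. Then $\mathcal M_x$ contains exactly one BPS representation, $\chi^{\pm1}$. There are two cases.

- The points form one of the $12$ lines. They sum to zero, so $\Phi(x)=x$.
- The points form one of the other $72$ triples. Then $l_x\ne0$, and its values on the triple sum to zero without being equal. They are therefore distinct, and $\Phi(x)$ has type $3,3,3$.

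There are thus $24$ pairs of BPS representations, and $(h^{1,1},h^{2,1})=(12,0)$. All other states in the $(3,3)$ sectors have $\Delta\ge\frac32$. The vacuum sector has no state of weight $\frac12$. It has eight extra currents of spin one on each side. We conclude that

$$
h^{\rm tot}=12,\qquad\Delta_1=1\,.\tag{3.2}
$$

Apart from these currents, every non-BPS primary has $\Delta\ge\frac76$.

### 3.2 The Friedan-Keller cone

We now show that this spectrum lies in the Friedan-Keller cone. Let $m_0$ and $m_3$ be the multiplicities of a given massive representation in $\mathcal M_0$ and in a module of type $3,3,3$.

The only negative terms in $M-M_0$ come from the term $-k_1$ in $\chi^0$, multiplying a massive character of $\mathcal M_0$. Such a monomial has coefficient $-m_0$. The $144$ sectors that pair type $6,3,0$ with type $3,3,3$ contribute $144\cdot\frac12m_3$ to the same monomial. The same holds with left and right exchanged. In appendix B we prove that

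$$
m_0\le11\,m_3\,.\tag{3.3}
$$

So all coefficients of $M-M_0$ are nonnegative, and by (2.3) they all have $\Delta\ge1$.

It follows that no linear functional satisfying the semidefinite conditions of [5] can exclude $\Delta_1=1$ at $h^{\rm tot}=12$. We expect that a generic marginal deformation lifts the currents while keeping the gap close to $1$, but we do not prove or use this.

### 3.3 Vanishing Hodge numbers

The value $0.60$ is quoted in [5] specifically for $h^{\rm tot}=0$ and real $\beta$. We can test that case directly. By (2.6), the image of $M_0$ under $S$ has densities

$$
s_0=\pi(I_+-2I_-+1),\qquad s_1=2\pi(I_+-1),\qquad s_2=\pi(I_++2I_-+1),
$$

where $I_+=\sum_k(2\pi^2E)^k/k!^2$ and $I_-=\sum_k(\pi^2E)^k/k!^2$.

Let $\omega(E)$ equal $-s_0(E)$ on $[0,\frac14)$, equal $s_0(\frac12-E)$ on $[\frac14,\frac12]$, and vanish elsewhere. Add $(\omega,0,-\omega)$ to $M_0$, and then add the $S$ image of the sum. The result is $S$ invariant and consists of $M_0$ and the densities

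$$
(s_0+\omega,\ \ s_1+2H\omega,\ \ s_2-\omega)\,.
$$

The first is nonnegative and vanishes for $E<\frac14$. The third is nonnegative because $s_0$ is increasing and $s_2\ge s_0$.

For the second, note that the series for $s_0$ has nonnegative coefficients and starts at order $E^2$, and that $s_0(\frac14)<21$. So $s_0\le336E^2$ on $[0,\frac14]$. Using $|\frac d{dt}J_0(2\sqrt t)|\le1$ we get

$$
2|H\omega(E)|\le32\pi^3E\int_0^{1/4}s_0(E')(\tfrac14-E')\,dE'\le\tfrac72\pi^3E\le s_1(E)\,.
$$

This is a solution of the problem of [5], section 4.4, with $h^{\rm tot}=0$ and $\Delta_1=\frac34$.

## 4 A bound for all Hodge numbers

Put $x=4\pi E$, and consider test functions $f(x)e^{-x/2}$ with $f$ a polynomial. The transform $H$ sends $e^{-\beta x/2}$ to $\beta^{-1}e^{-x/2\beta}$. Differentiating at $\beta=1$ shows that it acts on $f$ by

$$
1\mapsto1,\quad x\mapsto2-x,\quad x^2\mapsto8-8x+x^2,\quad x^3\mapsto48-72x+18x^2-x^3.
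$$

By (2.6), a triple $(f_0,f_1,f_2)$ annihilates every invariant spectrum if $H(f_0+f_2)=-(f_0+f_2)$ and $f_1=\frac12H(f_2-f_0)$. Both conditions hold for

$$
f_0=2x^3-21x^2-194x+248,\qquad f_1=x^3-6x^2-106x+88,\qquad f_2=3x^2-30x\,.
$$

Since $f_2(0)=0$, the Hodge numbers drop out. The contribution of $M_0$ is

$$
e^\pi f_0(-2\pi)-2e^{\pi/2}f_1(-\pi)\approx3281.1-3182.5>0\,.\tag{4.1}
$$

Suppose that every non-BPS primary has $\Delta\ge1.82$. By (2.3), a pair that does not involve $\chi^0$ then has $x>16.5$, $x>13.44$ or $x>10$, according as it enters $\mu_0$, $\mu_1$ or $\mu_2$. We have $f_0(16.5)=314$, $f_1(13.44)>7$ and $f_2(10)=0$, and each polynomial increases from there on. These pairs contribute positively.

It remains to check the currents. A neutral current has spin at least $2$, so $x\ge6\pi$. Up to a positive factor it contributes

$$
f_0(x)-e^{-\pi/2}f_1(x+\pi)\ge0.339\,x^3-e^{-\pi/2}(7x/6)^3>0\,.
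$$

A charged current has spin at least $\frac52$, so $x\ge7\pi$. It contributes

$$
f_1(x)-e^{-\pi/2}f_2(x+\pi)\ge0.5\,x^3-3(8x/7)^2>0\,.
$$

The sum of all contributions is then positive, which is a contradiction. So $\Delta_1<1.82$ for every admissible spectrum. Together with (3.2) this proves (1.3).

## 5 Large Hodge numbers

Let $N(\epsilon)$ be the number of primaries ${\rm ch}^0_h\overline{\rm ch}{}^0_h$ with $\Delta=2h<\frac12+\epsilon$. We will show that there are absolute constants $C$ and $\epsilon_0$ such that every admissible spectrum obeys

$$
h^{\rm tot}\le C\,(1+N(\epsilon))\,\epsilon^{-3/2}\exp\frac{\pi}{\sqrt{2\epsilon}}\,,\qquad0<\epsilon\le\epsilon_0\,.\tag{5.1}
$$

Here and below, $C$ denotes constants that may change from line to line. For $\epsilon=\pi^2/2(L-4\ln L)^2$ the right hand side is at most $C(1+N)h^{\rm tot}/L$. So $N>0$ for large $L$, which is the upper bound in (1.2).

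The idea is to treat the two chiralities differently. On the left we use a narrow Gaussian, which suppresses states with spin. On the right we use a function with a single sign change.

### 5.1 The left movers

For $\beta\ge2$ take

$$
\ell=(e^{-2\pi\beta P^2},0),\qquad\tilde\ell=(2\beta)^{-1/2}e^{-2\pi P^2/\beta}\,(1,1)\,.
$$

Both are nonnegative on every representation. In particular $\tilde\ell[\chi^0]=(2\beta)^{-1/2}(e^{\pi/2\beta}-1)$. Comparing the two gives

$$
\ell[R]\le\kappa\,\tilde\ell[R]\quad\text{for all }R,\qquad\kappa=\beta^{3/2}e^{\pi\beta/2},\tag{5.2}
$$

$$
\ell[R]\le\delta\,\tilde\ell[R]\quad\text{for }P^2\ge\tfrac34,\qquad\delta=\sqrt{2\beta}\,e^{-\frac{3\pi}2(\beta-1/\beta)}.\tag{5.3}
$$

Define two positive functionals on the right movers,

$$
A(\psi)=\sum n\,\ell[R]\,\psi[\bar R],\qquad D(\psi)=\sum n\,\tilde\ell[R]\,\psi[\bar R]\,.
$$

By (2.5), $A(\psi)=D(\tilde\psi)$ and $D(\psi)=A(\tilde\psi)$.

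### 5.2 The right movers

For small $p>0$ put $s=P/p$ and

$$
g(P)=e^{-2\pi P^2}\Big(\frac{\cos(\pi s/2)}{1-s^2}\Big)^2,\qquad f(P)=(p^2-P^2)\,g(P)\,.
$$

Up to the Gaussian and a constant, $f$ is Logan's function. We identify a single function $f$ with the pair $(f,0)$, so that $\tilde f=(\hat f,\hat f)/\sqrt2$. The integrals

$$
\frac{\cos(\pi s/2)}{1-s^2}=\frac\pi2\int_0^1\cos\frac{\pi t}2\cos\frac{\pi st}2\,dt,\qquad\frac{\cos^2(\pi s/2)}{1-s^2}=\frac\pi2\int_0^1\sin\pi t\,\cos\pi st\,dt\tag{5.4}
$$

show that $\hat g\ge0$ and $\hat f\ge0$ on the real axis.

Since $g\ge0$, we also have $\hat g(it)\ge\hat g(0)\ge p$ for real $t$ and small $p$. Hence $g[R]\ge0$ and $\tilde g[R]\ge0$ for every $R$, including the vacuum. Set

$$
X=A(g)=D(\tilde g),\qquad Y=D(g)=A(\tilde g)\,.
$$

Keeping only the $\frac12$BPS terms in $D(\tilde g)$, and applying (5.2) to $A(\tilde g)$, we find

$$
X\ge\frac{p\,h^{\rm tot}}{4\sqrt\beta}\,,\qquad Y\le\kappa X\,.\tag{5.5}
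$$

Next we bound $\tilde f$ from below. It is nonnegative on the BPS representations and at real momentum. Let $R$ have $P=it$ with $0<t\le\frac12$, where $t=\frac12$ is the vacuum. In either case

$$
\tilde f[R]\ge\frac{\hat f(it)-\hat f(0)}{\sqrt2}=\int_{\mathbb R}f(P)\,(\cosh4\pi tP-1)\,dP\,.
$$

We have $\cos^2(\pi s/2)/(s^2-1)\le2/s^2$ for $|s|>1$, so $f\ge-2p^4e^{-2\pi P^2}/P^2$ on the real axis. Also $\cosh4\pi tP-1\le8\pi^2t^2P^2\cosh2\pi P$. The integral is therefore at least $-Cp^4t^2$. The first formula in (5.4) gives $g(it)\ge t^2/(Cp^2)$. Thus $\tilde f[R]\ge-Cp^6g[R]$ for all $R$, and

$$
A(f)=D(\tilde f)\ge-Cp^6\,Y\,.\tag{5.6}
$$

### 5.3 The bound

Fix $p$ and $\beta$ by $p^2+p^3=\epsilon/2$ and $e^{\pi\beta}=p^{-4}$, and consider

$$
F=(\tfrac12\epsilon-P^2)\,g=f+p^3g\,.
$$

A term of $A(F)$ can be positive only if both representations are neutral and $\bar P^2<\epsilon/2$. The spin is then an integer and $\bar h<1$. So either $h=\bar h$ or $h\ge\bar h+1$.

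The terms with $h=\bar h$ are the vacuum and the $N(\epsilon)$ light scalars. Each contributes at most $e^{\pi\beta/2}g(i/2)$. The terms with $h\geq\bar h+1$ have $P^2\ge\frac34$ and $F[\bar R]\le g[\bar R]$, so by (5.3) they contribute at most $\delta Y$ in total. This is the only place where spin is used. Combining with (5.5) and (5.6) gives

$$
\big(p^3-Cp^6\kappa-\delta\kappa\big)X\le(1+N)\,e^{\pi\beta/2}g(i/2)\,.
$$

By our choice of $\beta$, both $p^6\kappa$ and $\delta\kappa$ are $O(\beta^2p^4)$. The bracket therefore exceeds $p^3/2$ for small $p$. Moreover $g(i/2)\le Cp^4e^{\pi/2p}$. Using (5.5) once more,

$$
h^{\rm tot}\le C(1+N)\sqrt\beta\,p^{-2}e^{\pi/2p}.
$$

Since $\sqrt\beta\le C/p$ and $1/p=\sqrt{2/\epsilon}+O(1)$, this proves (5.1).

## 6 Best possible bound

We now construct admissible spectra that give the lower bound in (1.2). They lie in the Friedan-Keller cone, so assuming no enhanced symmetry would not lead to a better linear functional bound.

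### 6.1 Two covariant building blocks

A *sector* is a triple $(Q,\bar Q,j)$ allowed by (2.3). For real momenta $P,\bar P\ge0$ we use the coordinate $u=P+\bar P\ge\sqrt{|j|}$. All densities are taken with respect to $du/u$. Neutral scalars have $\Delta=\frac12+\frac12u^2$. In every other sector, real momenta have $\Delta\ge1$.

The first building block is the Poincaré series. A *seed* $\nu$ is a finite signed measure of bounded support on the points allowed by spin and unitarity, with total mass zero in each sector. Appendix A shows that there is a covariant matrix $\mathcal P\nu$ whose spectrum is $\nu$ plus a density $\sigma_\nu$ on the real momenta. Uniformly in the sector, $\sigma_\nu=O(u^2)$ for bounded $u$, and

$$
\sigma_\nu=4\sum_{Q',\bar Q'}\mathbf S_{QQ'}\mathbf S_{\bar Q\bar Q'}\int d\nu_{Q'\bar Q'}\cos(4\pi PP')\cos(4\pi\bar P\bar P')+O(u^2e^{\pi u})\,.\tag{6.1}
$$

If $\nu$ is supported on real momenta with $u'\le r$, and $\|\nu\|$ is its total variation, then

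$$
|\sigma_\nu(u)|\le C\|\nu\|\min(ur,u^2r^2)\,.\tag{6.2}
$$

The second building block is the Siegel theta function

$$
(\Theta^+_\rho)_{Q\bar Q}=({\rm Im}\,\tau)^{1/2}\sum_{m\in\mathbb Z+Q/2}\ \sum_{\bar m\in\mathbb Z+\bar Q/2}q^{P^2}\bar q^{\bar P^2},\qquad P+\bar P=\frac k\rho,\quad P-\bar P=l\rho,
$$

where $k=m+\bar m$ and $l=m-\bar m$. It is covariant by Poisson summation. So is

$$
\Theta^-_\rho=({\rm tr}\,\Theta_\rho^+)\,\mathbb 1-\Theta^+_\rho\,.
$$

The term $(k,l)$ has $j=kl$ and $u=\max(|k|/\rho,|l|\rho)$. It enters as follows:

| $(k,l)$ | in $\Theta^+$ | in $\Theta^-$ |
|---|---|---|
| integers of equal parity | $+1$ in entry $00$ | $+1$ in entry $11$ |
| integers of opposite parity | $+1$ in entry $11$ | $+1$ in entry $00$ |
| both in $\mathbb Z+\frac12$ | $+1$ off the diagonal | $-1$ off the diagonal |

Adding $\frac12h^{\rm tot}\Theta_\rho^-$ to a spectrum supplies exactly the BPS term in (2.4), with no neutral scalar below $u=\rho$ when $\rho\le1$. The price is a set of negative terms with $u\ge1/2\rho$. We will absorb them into the Cardy growth of a fixed background.

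### 6.2 A background spectrum

We construct an admissible spectrum $M_*$ with $h^{\rm tot}=0$ and $\Delta_1>\frac12$, whose density in every sector satisfies

$$
\sigma\ge\tfrac1{40}e^{2\pi u}\qquad\text{for }u\ge u_0\,.\tag{6.3}
$$

*Large $u$.* Take as seed the vacuum terms (2.4) with $h^{\rm tot}=0$, together with mass $\frac13$ in entry $00$ at each of the points $(P,\bar P)=(\frac i2,\frac{\sqrt3}2)$ and $(\frac{\sqrt3}2,\frac i2)$. These two points are massive pairs at the unitarity bound, with $\Delta=1$. In each of the six sectors involved, cancel the total mass with a bounded density supported in $2\le u\le3$.

Write $\zeta=2\pi P$ and $\bar\zeta=2\pi\bar P$, and assume by symmetry that $\zeta\ge\bar\zeta$. By (6.1) the density of the Poincaré series is

$$
2\big(\cosh\zeta-(-1)^Q\big)\big(\cosh\bar\zeta-(-1)^{\bar Q}\big)+\tfrac23\big(\cosh\zeta\cos\sqrt3\bar\zeta+\cos\sqrt3\zeta\cosh\bar\zeta\big)+O(1+u^2e^{\pi u})\,.
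$$

We have

$$
\cosh\bar\zeta-1+\tfrac13\cos\sqrt3\bar\zeta\ge\max(\tfrac13,\cosh\bar\zeta-\tfrac43)\ge\tfrac15\cosh\bar\zeta\,,
$$

and $\cosh\bar\zeta\le e^{\pi u}$. So the density is at least $\frac1{10}e^{2\pi u}-O(1+u^2e^{\pi u})$. There are therefore constants $u_0\ge3$ and $C_1$ such that the density exceeds $\frac1{20}e^{2\pi u}$ for $u\ge u_0$, and has modulus at most $C_1\min(1,u^2)$ for $u\le u_0$.

*Intermediate $u$.* Put $K=C_1+1$, choose $r\le1/2u_0$, and add

$$
K\int_r^{1/r}\frac{d\rho}\rho\,(2\Theta^+_\rho+\Theta^-_\rho)\,.
$$

All its terms are nonnegative. Take $(k,l)=(1,j)$ for integer $j$, and $(k,l)=(\frac12,2j)$ otherwise. These terms alone give density at least $K$ on $r\le u\le u_0$ in every sector.

The region $u<r$ occurs only in the two sectors with $j=0$. There the integral contributes only point masses at $u=0$, equal to $4K\ln\frac1r$ and $2K\ln\frac1r$.

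*Small $u$.* Let $\lambda_0$ be the pair of measures now present on $0\le u<r$ in these two sectors, not counting $M_0$. For any such pair $\lambda$ define the seed

$$
\nu(\lambda)=\lambda([0,r))\,\delta_{u=r}-\lambda
$$

in each sector. Let $\mathcal L\lambda$ be the restriction of $\sigma_{\nu(\lambda)}\,du/u$ to $u<r$. By (6.2), $\|\mathcal L\lambda\|\le Cr^4\|\lambda\|$. For small $r$ we can thus solve $\lambda=\lambda_0+\mathcal L\lambda$, with $\|\lambda\|=O(\ln\frac1r)$.

Now add $\mathcal P\nu(\lambda)$. This has three effects.

- The measure on $u<r$ becomes $\lambda_0-\lambda+\mathcal L\lambda=0$.
- New point masses appear at $u=r$. They are at least $2K\ln\frac1r-O(r^2)$, hence positive.
- The density elsewhere changes by $O(ur\ln\frac1r)$. For small $r$ this is less than $1$ on $u\le u_0$, and less than $\frac1{40}e^{2\pi u}$ on $u\ge u_0$.

Fix such an $r$. The result $M_*$ is covariant, and $M_*-M_0$ is nonnegative. It satisfies (6.3) and has $\Delta_1=\frac12+\frac12r^2$. All densities grow at most exponentially in $u$, so the partition function converges.

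### 6.3 Adding the BPS states

Put $\rho_0=\pi/(L+4\ln L)$ and

$$
M=M_*+\frac{h^{\rm tot}}2\,L\int_{\rho_0e^{-1/L}}^{\rho_0}\frac{d\rho}\rho\,\Theta^-_\rho\,.\tag{6.4}
$$

The measure $L\,d\rho/\rho$ has total mass $1$, so $M$ has the BPS term required by (2.4).

The negative terms of the integral have $u\ge1/2\rho_0=(L+4\ln L)/2\pi$. In a given sector they come from pairs with $(2k)(2l)=4j$. Since $|j|\le u^2$, there are at most $8u^2$ such pairs. Each gives a density of modulus at most $h^{\rm tot}L$. By (6.3) they are absorbed if

$$
e^{2\pi u}\ge320\,u^2\,h^{\rm tot}L\,.
$$

At $u=1/2\rho_0$ the left side is $h^{\rm tot}L^4$, while the right side is $O(h^{\rm tot}L^3)$. The ratio of the two sides increases with $u$. So $M$ is admissible for large $L$.

Its lightest non-BPS primaries are the neutral scalars with $(k,l)=(0,\pm1)$. For large $L$ this gives

$$
\Delta_1=\frac12+\frac12\rho_0^2\,e^{-2/L}\ge\frac12+\frac{\pi^2}{2(L+5\ln L)^2}\,,
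$$

which completes the proof of (1.2). A full partition function for any split of $h^{\rm tot}$ is obtained by adding the invariant term $\frac12(h^{1,1}-h^{2,1})|f_3^-|^2$.

## Appendix A: Poincaré series

The matrices $\mathbf S$ and $\mathbf T$ generate a unitary projective representation $U$ of $PSL(2,\mathbb Z)$. Let $M_\nu$ be the matrix with spectrum $\nu$. Each sector has mass zero, so $M_\nu=O(({\rm Im}\,\tau)^{3/2})$ as ${\rm Im}\,\tau\to0$. Hence

$$
\mathcal P\nu=\sum_{\gamma\in\Gamma_\infty\backslash PSL(2,\mathbb Z)}U(\gamma)^{-1}M_\nu(\gamma\tau)\,U(\gamma)
$$

converges absolutely and is covariant. The identity coset gives $\nu$.

For the other cosets write $\gamma\tau=a/c-1/(c^2\tau')$, with $c\ge1$ and $\tau'=\tau+d/c$. By the Gaussian integral, a monomial with momenta $(P',\bar P')$ evaluated at $\gamma\tau$ equals

$$
e^{2\pi ij'a/c}\,({\rm Im}\,\tau)^{1/2}\,\frac8c\int_0^\infty\!\!\int_0^\infty dP\,d\bar P\ e^{2\pi i(P^2\tau'-\bar P^2\bar\tau')}\cos\frac{4\pi PP'}c\cos\frac{4\pi\bar P\bar P'}c\,.
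$$

The phase in front is constant on each sector of the seed. After integrating against $\nu$ we may therefore replace the product of cosines by

$$
K_c=\cos\frac{4\pi PP'}c\cos\frac{4\pi\bar P\bar P'}c-1\,.
$$

Now change variables, using $dP\,d\bar P=dj\,du/2u$. Since $K_c=O(u^2)$, the $u$ integral is a continuous, rapidly decreasing function of $j$. Its Fourier transform is the term we started from, which decays like $|{\rm Re}\,\tau|^{-3}$. Poisson summation over $d\to d+c$ is thus allowed, and it restricts $j$ to the values (2.3). We obtain

$$
\sigma_\nu=\sum_{c\ge1}\frac4c\sum_{\substack{d\ {\rm mod}\ c\\(c,d)=1}}\int d\nu\ \Omega\,K_c\,,\qquad|\Omega|\le1\,.
$$

Here $\Omega$ is a phase times a product of two entries of $U$, and for $c=1$ it equals $\mathbf S_{QQ'}\mathbf S_{\bar Q\bar Q'}$. The terms $d$ and $-d$ are complex conjugates, so $\sigma_\nu$ is real.

There are at most $c$ values of $d$, so each $c$ contributes at most $4\|\nu\|\sup|K_c|$. Unitarity gives $|{\rm Im}\,P'|,|{\rm Im}\,\bar P'|\le\frac12$, and hence $|K_c|\le C(u/c)^2e^{2\pi u/c}$. Summing over $c$ gives (6.1) and the estimate for bounded $u$. For real momenta with $u'\le r$ we have $|K_c|\le\min(2,8\pi^2u^2r^2/c^2)$, which gives (6.2).

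## Appendix B: Multiplicities in the lattice model

We use the cubic theta functions of [19]. They are the $A_2$ theta series $a(q)$ and

$$
b(q)=\frac{\eta(\tau)^3}{\eta(3\tau)},\qquad c(q)=\frac{3\,\eta(3\tau)^3}{\eta(\tau)},\qquad a^3=b^3+c^3.
$$

Here $c(q)$ is the theta series of a nontrivial coset of $A_2$ in its dual.

Split the nine bosons into three triples, and decompose the momentum of each triple along $(1,1,1)$ and its orthogonal complement. The momenta with $v_1\equiv v_2\equiv v_3$ mod $3$ have character $\vartheta a/\eta^3$. Those with $v\equiv(0,1,2)$ have character $\vartheta c/3\eta^3$.

It follows that $\mathcal M_0$ is a submodule of a unitary module with character $\vartheta^3a^3/\eta^9$. A module of type $3,3,3$ has character $\vartheta^3c^3/9\eta^9$.

Put $\theta_Q=\sum_{m\in\mathbb Z+Q/2}q^{m^2}$. Squaring $\vartheta$ gives $\vartheta^3/\eta^3=\sum_Q\theta_Qk_Q$. With $G=\prod_{3\nmid n}(1-q^n)^{-1}$, the coefficients of $k_Q$ in the two characters are

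$$
\theta_Q\big(q^{-1/4}G^{-3}+27q^{3/4}G^9\big)\qquad\text{and}\qquad3\,\theta_Q\,q^{3/4}G^9.\tag{B.1}
$$

By (2.1), their coefficients above the unitarity bound are the massive multiplicities.

Write $\preceq$ for coefficientwise inequality. Removing one part from a partition shows that $G-1\preceq qG/(1-q)\preceq qG^2$. Therefore

$$
G^{-3}\preceq G^3=1+(G-1)(1+G+G^2)\preceq1+3qG^9.
$$

So the first series in (B.1) is bounded by $q^{-1/4}\theta_Q$ plus ten times the second. The coefficients of $q^{-1/4}\theta_Q$ are at most $2$. Those of the second series are at least $3$ at every exponent in $\frac34+\frac Q4+\mathbb Z_{\ge0}$, and these exponents include all the massive ones that occur. This proves (3.3).
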